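\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Diagonals of operator algebras and crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katsoulis and Ramsey asked whether the diagonal of a crossed product of an operator algebra is the crossed product of its diagonal. We show that the answer is negative, both for universal and for reduced crossed products, and we characterize the locally compact groups for which it is positive. For universal crossed products these are exactly the amenable groups. For reduced crossed products they are the groups whose reduced crossed-product functor preserves intersections of $C^*$-subalgebras. This class contains all groups with the approximation property and consists of exact groups. A discrete group belongs to it if and only if its reduced $C^*$-algebra has Wassermann's property (S). All our counterexamples are Dirichlet algebras, and in the universal case they can be chosen to be uniform algebras.
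\end{abstract}

\maketitle

\section{Introduction}

The diagonal $\diag(A)=A\cap A^*$ of an operator algebra $A$ is the largest $C^*$-algebra contained in $A$. It is preserved by isometric isomorphisms, and so it is usually the first invariant one computes when trying to classify non-selfadjoint algebras. In their memoir \cite{KR}, Katsoulis and Ramsey attach to an action of a locally compact group $G$ on $A$ a universal crossed product $A\rtimes^uG$ and a reduced crossed product $A\rtimes^rG$. One of the problems with which the memoir closes is to determine the diagonals of these algebras. There are canonical $*$-homomorphisms
\begin{align*}
\iota^u&:\diag(A)\rtimes^uG\to\diag(A\rtimes^uG),\\
\iota^r&:\diag(A)\rtimes^rG\to\diag(A\rtimes^rG),
\end{align*}
and the expected answer is that they are isomorphisms. Katsoulis and Ramsey confirmed this for discrete amenable groups in \cite{KR}, and for compact abelian groups in \cite[Theorem 3.8]{KR2}. We are not aware of an earlier counterexample.

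We show that the expected answer is wrong in general, and we find out what it requires of the group. The map $\iota^u$ is an isomorphism for all actions of $G$ if and only if $G$ is amenable. In fact, injectivity and surjectivity each characterize amenability separately. Surjectivity fails as badly as it can: if $G$ is not amenable, then \emph{every} unital $C^*$-algebra is a quotient of $\diag(A\rtimes^uG)$ for some $A$ with $\diag(A)=\C$. The map $\iota^r$ is always injective. It is surjective for all actions of $G$ if and only if
$$(B_+\rtimes^rG)\cap(B_-\rtimes^rG)=(B_+\cap B_-)\rtimes^rG$$
for all pairs of invariant $C^*$-subalgebras $B_+,B_-$ of a $C^*$-algebra on which $G$ acts. This is true if $G$ has the approximation property (AP) of Haagerup and Kraus \cite{HK}, and it is false if $G$ is not exact.

Several of our ingredients come from the selfadjoint theory. The positive results rest on the Fej\'er theorem for groups with the AP, which is due to Suzuki \cite{Su1,Su2} and to Crann and Neufang \cite{CN}. Slice map conditions and intersections in $C^*$-tensor products were studied by Wassermann \cite{Wa} and Kye \cite{Kye}, and Fubini crossed products by Uuye and Zacharias \cite{UZ}. Amini, Echterhoff and Nikpey observed in \cite[Remark 6.2(b)]{AEN} that the $C^*$-part of the universal crossed product of a $C^*$-operator system can be a proper quotient of the expected algebra, and our example for non-injectivity uses the same mechanism.

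After fixing notation in Section \ref{sec-prel}, we show in Section \ref{sec-fubini} that $\diag(A\rtimes^rG)$ lies between the reduced crossed product and the Fubini crossed product of $\diag(A)$. This gives the positive answer for all locally compact groups with the AP.

Section \ref{sec-pairs} contains the construction behind all converse statements. To a pair of invariant $C^*$-subalgebras $B_+,B_-\subseteq E$ we associate a Dirichlet algebra $A$ with diagonal $B_+\cap B_-$. We show that, for both $\mu=u$ and $\mu=r$, the diagonal of $A\rtimes^\mu G$ is the fibre product of $B_+\rtimes^\mu G$ and $B_-\rtimes^\mu G$ over $E\rtimes^\mu G$. In Sections \ref{sec-universal} and \ref{sec-reduced} we deduce the two characterizations stated above (Theorems \ref{thm-universal} and \ref{thm-reduced}).

In Section \ref{sec-discrete} we specialize to discrete groups. There the reduced formula needs to be tested only on trivial actions, and it is equivalent to Wassermann's property (S) for $C_r^*(G)$. We do not decide whether every exact group satisfies it. For discrete groups, that question is a case of the old problem of whether exact $C^*$-algebras have property (S).

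\section{Preliminaries}\label{sec-prel}

Throughout, $G$ is a locally compact group with left Haar measure and modular function $\Delta$. We make no countability assumptions. The symbol $\otimes$ denotes the spatial tensor product.

An \emph{operator algebra} is a closed subalgebra $A$ of a $C^*$-algebra. As in \cite{KR} we assume that $A$ has a contractive approximate unit. We shall often use that a contractive homomorphism from one $C^*$-algebra to another is a $*$-homomorphism. It follows that a contractive homomorphism between operator algebras restricts to a $*$-homomorphism between their diagonals. In particular, $\diag(A)$ can be computed in any isometric representation of $A$ (see \cite[2.1.2]{BL}). A unital operator algebra $A$ is \emph{Dirichlet} if it can be embedded completely isometrically into a $C^*$-algebra in which $A+A^*$ is dense. A \emph{uniform algebra} is a closed unital subalgebra of a commutative $C^*$-algebra.

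An \emph{action} $\alpha$ of $G$ on $A$ is a point-norm continuous action by completely isometric automorphisms. A $C^*$-algebra with an action of $G$ is called a \emph{$G$-algebra}. A \emph{covariant representation} $(\pi,U)$ consists of a non-degenerate completely contractive homomorphism $\pi:A\to\B(H)$ and a strongly continuous unitary representation $U$ of $G$ on $H$ such that $\pi(\alpha_s(a))=U_s\pi(a)U_s^*$. Its integrated form is
$$\pi\rtimes U(f)=\int_G\pi(f(s))U_s\,ds,\qquad f\in C_c(G,A).$$

We take the following definitions and facts from \cite[Chapter 3]{KR}. The \emph{universal crossed product} $A\rtimes^uG$ is the completion of $C_c(G,A)$ in the supremum of the matrix norms defined by all integrated forms. The algebra $A$ embeds equivariantly and completely isometrically into some $G$-algebra $C$. The \emph{reduced crossed product} $A\rtimes^rG$ is the closure of $C_c(G,A)$ in the reduced $C^*$-crossed product $C\rtimes^rG$, and it does not depend on the choice of $C$. If $G$ is amenable, then $A\rtimes^uG=A\rtimes^rG$. For $C^*$-algebras these constructions give the usual crossed products.

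The diagonal of $A$ is invariant under any action. For $\mu\in\{u,r\}$, the inclusion $C_c(G,\diag(A))\subseteq C_c(G,A)$ extends to a contractive homomorphism of the crossed products, and hence to a $*$-homomorphism
$$\iota^\mu:\diag(A)\rtimes^\mu G\to\diag(A\rtimes^\mu G).$$
Reduced crossed products preserve inclusions, so we may regard $\iota^r$ as an inclusion.

\section{Fubini crossed products}\label{sec-fubini}

Let $C\subseteq\B(H)$ be a $G$-algebra. We represent $C\rtimes^rG$ faithfully on $L^2(G,H)=H\otimes L^2(G)$ by
$$(\Lambda(f)\zeta)(t)=\int_G\alpha_{t^{-1}}(f(s))\,\zeta(s^{-1}t)\,ds,\qquad f\in C_c(G,C).$$
For $\xi,\eta\in C_c(G)$ and $x\in C\rtimes^rG$ we define the \emph{slice} $S_{\xi,\eta}(x)\in\B(H)$ by
$$\langle S_{\xi,\eta}(x)v,w\rangle=\langle\Lambda(x)(v\otimes\xi),w\otimes\eta\rangle,\qquad v,w\in H.$$
Then $\|S_{\xi,\eta}\|\leq\|\xi\|_2\|\eta\|_2$, and an element all of whose slices vanish is zero. For $f\in C_c(G,C)$ we have
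\begin{equation}\label{eq-slice}
S_{\xi,\eta}(f)=\int_G\int_G\alpha_{t^{-1}}(f(s))\,\xi(s^{-1}t)\,\overline{\eta(t)}\,ds\,dt.
\end{equation}
Hence $S_{\xi,\eta}$ takes its values in $C$. It also follows that
\begin{equation}\label{eq-natural}
S_{\xi,\eta}\circ(\theta\rtimes^rG)=\theta\circ S_{\xi,\eta}
\end{equation}
for every equivariant $*$-homomorphism $\theta$ between $G$-algebras.

\begin{definition}\label{def-fubini}
Let $V$ be a closed invariant subspace of a $G$-algebra $C$. We write $V\rtimes^rG$ for the closure of $C_c(G,V)$ in $C\rtimes^rG$. The \emph{Fubini crossed product} of $V$ in $C$ is
$$F(V)=\{x\in C\rtimes^rG: S_{\xi,\eta}(x)\in V\text{ for all }\xi,\eta\in C_c(G)\}.$$
\end{definition}

By \eqref{eq-slice} we always have $V\rtimes^rG\subseteq F(V)$.

\begin{lemma}\label{lem-sandwich}
Let $A$ be an invariant operator subalgebra of a $G$-algebra $C$. Then
$$\diag(A)\rtimes^rG\subseteq\diag(A\rtimes^rG)\subseteq F(\diag(A)).$$
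\end{lemma}

\begin{proof}
The first inclusion is $\iota^r$. If $x$ and $x^*$ both lie in $A\rtimes^rG\subseteq F(A)$, then $S_{\xi,\eta}(x)$ and $S_{\xi,\eta}(x)^*=S_{\eta,\xi}(x^*)$ both lie in $A$.
\end{proof}

Let $M_0A(G)$ be the space of completely bounded multipliers of the Fourier algebra $A(G)$. For each $m\in M_0A(G)$ there are a Hilbert space $K$ and bounded continuous maps $P,Q:G\to K$ with
\begin{equation}\label{eq-HS}
m(st^{-1})=\langle P(t),Q(s)\rangle\quad\text{and}\quad\|P\|_\infty\|Q\|_\infty\leq\|m\|_{M_0A(G)}
\end{equation}
(see \cite{Jo}). Let $\mathcal Q(G)$ denote the norm closure of $L^1(G)$ in $M_0A(G)^*$. The group $G$ has the AP if there is a net $(m_i)$ in $A(G)$ which converges to $1$ in the $\sigma(M_0A(G),\mathcal Q(G))$-topology. Since $A(G)\cap C_c(G)$ is dense in $A(G)$, we may take the $m_i$ to have compact supports. Amenable groups and, more generally, weakly amenable groups have the AP, and the AP passes to extensions \cite{HK}.

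The next proposition is a form of the Fej\'er theorem of \cite{Su1,Su2,CN}. We include a proof of the version that we need.

\begin{proposition}\label{prop-AP}
If $G$ has the AP, then $F(V)=V\rtimes^rG$ for every closed invariant subspace $V$ of a $G$-algebra $C$.
\end{proposition}

\begin{proof}
Let $m,P,Q$ be as in \eqref{eq-HS}. Define $\tilde P:L^2(G,H)\to L^2(G,H)\otimes K$ by $(\tilde P\zeta)(t)=\zeta(t)\otimes P(t)$, and define $\tilde Q$ in the same way. The pointwise product of $m$ with $f\in C_c(G,C)$ satisfies $\Lambda(mf)=\tilde Q^*(\Lambda(f)\otimes1)\tilde P$. So $f\mapsto mf$ extends to an operator $M_m$ on $C\rtimes^rG$ with $\|M_m\|\leq\|m\|_{M_0A(G)}$.

Every $\varphi\in(C\rtimes^rG)^*$ is a coefficient $\langle\pi\rtimes U(\cdot)v,w\rangle$ of a covariant representation. For $f\in C_c(G,C)$ we get
$$\varphi(M_mf)=\int_Gm(s)\langle\pi(f(s))U_sv,w\rangle\,ds,$$
which is the pairing of $m$ with an element of $L^1(G)$. By the norm estimate above, $m\mapsto\varphi(M_my)$ belongs to $\mathcal Q(G)$ for every $y\in C\rtimes^rG$. Thus $M_{m_i}y\to y$ weakly, where $(m_i)$ is a net of compactly supported functions as in the definition of the AP.

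Now let $h,k\in C_c(G)$, regarded as multipliers of $C\rtimes^rG$. Put $k_s(t)=k(ts)$ and $h^*(t)=\Delta(t)^{-1}\overline{h(t^{-1})}$. For $x\in C\rtimes^rG$ define a continuous function $\hat x:G\to C$ by $\hat x(s)=S_{k_s,h^*}(x)$. If $f\in C_c(G,C)$, then the substitution $r=t^{-1}$ and \eqref{eq-slice} give
$$(h*f*k)(s)=\int_G\int_Gh(r)\,\alpha_r(f(p))\,k(p^{-1}r^{-1}s)\,dp\,dr=\hat f(s).$$
Since $m_i$ has compact support, $x\mapsto m_i\hat x$ is a bounded map from $C\rtimes^rG$ to $L^1(G,C)$. By continuity we obtain
$$M_{m_i}(h*x*k)=m_i\hat x\qquad\text{for all }x\in C\rtimes^rG.$$
If $x\in F(V)$, the right-hand side lies in $C_c(G,V)$. Taking the weak limit, we get $h*x*k\in V\rtimes^rG$. Letting $h$ and $k$ run through an approximate unit of $L^1(G)$ gives $x\in V\rtimes^rG$.
\end{proof}

Together with Lemma \ref{lem-sandwich} this gives

\begin{corollary}\label{cor-AP}
If $G$ has the AP, then $\diag(A\rtimes^rG)=\diag(A)\rtimes^rG$ for every action of $G$ on an operator algebra $A$.
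\end{corollary}

\section{Dirichlet algebras and fibre products}\label{sec-pairs}

For a $C^*$-algebra $E$ we write $A(\D,E)$ for the closure in $C(\T,E)$ of the polynomials $\sum_{k=0}^nb_kz^k$ with coefficients in $E$. In this section $E$ is a unital $G$-algebra, and $B_+,B_-$ are invariant $C^*$-subalgebras of $E$ which contain the unit.

\begin{definition}\label{def-pair}
We let
$$A(B_+,B_-;E)=\{f\in A(\D,E): f(1)\in B_+\text{ and }f(-1)\in B_-\},$$
with $G$ acting pointwise on the values of the functions.
\end{definition}

For the rest of this section we write $A=A(B_+,B_-;E)$. This is a unital operator algebra, and it is a uniform algebra if $E$ is commutative. Put $p_\pm=(1\pm z)/2$, and let $J$ be the ideal of all $f\in A$ with $f(1)=f(-1)=0$. Every $f\in A$ can be written as
$$f=p_+f(1)+p_-f(-1)+g\qquad\text{with }g\in J.$$
If we approximate an element of $J$ by polynomials and correct their values at $\pm1$ by linear terms, we see that the polynomial multiples of $1-z^2$ are dense in $J$. In particular, the polynomials which belong to $A$ are dense in $A$.

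\begin{lemma}\label{lem-dirichlet}
The algebra $A$ is Dirichlet, and $\diag(A)=B_+\cap B_-$, regarded as an algebra of constant functions.
\end{lemma}

\begin{proof}
If $f$ and $f^*$ lie in $A(\D,E)$, then all Fourier coefficients of $f$ of non-zero index vanish. So $f$ is constant, which gives the formula for $\diag(A)$.

We claim that $A+A^*$ is dense in $\{f\in C(\T,E):f(\pm1)\in B_\pm\}$. It suffices to show that the functions $(1-z^2)z^n$, $n\geq0$, and their complex conjugates span a dense subspace of $C_0(\T\setminus\{\pm1\})$. Let $\nu$ be a complex measure on $\T\setminus\{\pm1\}$ which annihilates them. By the theorem of F.\ and M.\ Riesz, $(1-z^2)\nu$ is absolutely continuous, and hence so is $\nu$. For $n\geq0$ we have $\int z^n\,d\nu=\int z^{n+2}\,d\nu$, so these integrals vanish by the Riemann--Lebesgue lemma. The same applies to $\int\bar z^n\,d\nu$. Thus $\nu=0$.
\end{proof}

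To compute the universal crossed product of $A$ we need to know its covariant representations. Consider the $G$-algebra
$$C=C(\T,E)\oplus B_+\oplus B_-$$
and the equivariant completely isometric homomorphism
$$\kappa:A\to C,\qquad\kappa(f)=(f,f(1),f(-1)).$$

\begin{lemma}\label{lem-dilation}
For $\mu\in\{u,r\}$, the map $\kappa$ induces a completely isometric homomorphism $A\rtimes^\mu G\to C\rtimes^\mu G$.
\end{lemma}

\begin{proof}
For $\mu=r$ this is the definition. For $\mu=u$ the induced map is completely contractive, because covariant representations of $C$ restrict to covariant representations of $A$. So let $(\pi,U)$ be a covariant representation of $A$ on $H$. It suffices to show that $\pi\rtimes U$ is a compression of the integrated form of a covariant representation of $C$.

The contraction $T=\pi(z1)$ commutes with $\pi(A)$ and with $U$. Put
$$H_\pm=\ker(T\mp1)\quad\text{and}\quad H_0=\overline{\ran}(1-T^2)=\overline{\operatorname{span}}\,\pi(J)H.$$
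A contraction and its adjoint have the same fixed vectors. Applying this to $T$, $-T$ and $T^2$, we get an orthogonal decomposition $H=H_+\oplus H_-\oplus H_0$. Each summand is invariant under every operator which commutes with $T$. So all three summands reduce $(\pi,U)$, and we may treat them separately.

If $f\in A$ and $f(\pm1)=0$, then $p_\pm^nf\to0$ uniformly. Since $\pi(p_\pm1)$ is the identity on $H_\pm$, it follows that $\pi(f)$ vanishes on $H_\pm$. Therefore
$$\pi(f)|_{H_\pm}=\sigma_\pm(f(\pm1))\qquad\text{for all }f\in A,$$
where $\sigma_\pm(b)=\pi(p_\pm b)|_{H_\pm}$ for $b\in B_\pm$. The maps $\sigma_\pm$ are unital contractive homomorphisms, hence $*$-representations, and they are covariant with respect to $U$. This settles the summands $H_\pm$.

For $H_0$ we use the principal roots $e_n=((1-z^2)/2)^{1/n}$. They lie in the unit ball of the disc algebra and vanish at $\pm1$, and $e_ng\to g$ for all $g\in J$. For $b\in E$ we have $e_nb\in J$ and $\pi(e_nb)\pi(g)\to\pi(bg)$ for all $g\in J$. So $\pi(e_nb)|_{H_0}$ converges strongly to an operator $\sigma_0(b)$ on $H_0$ with
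$$\|\sigma_0(b)\|\leq\|b\|\quad\text{and}\quad\sigma_0(b)\pi(g)=\pi(bg)\quad\text{for all }g\in J.$$
These formulas show that $\sigma_0$ is a unital contractive homomorphism, hence a $*$-representation of $E$. They also show that $\sigma_0$ is covariant with respect to $U_0=U|_{H_0}$, that it commutes with $T_0=T|_{H_0}$, and that
\begin{equation}\label{eq-poly}
\pi\Big(\sum_kb_kz^k\Big)\Big|_{H_0}=\sum_k\sigma_0(b_k)T_0^k
\end{equation}
for every polynomial $\sum_kb_kz^k$ in $A$.

Thus $T_0$ lies in the von Neumann algebra $N=(\sigma_0(E)\cup U_0(G))'$. Let $W$ be Sch\"affer's unitary dilation of $T_0$ on $\ell^2(\Z)\otimes H_0$. Its matrix entries belong to $C^*(1,T_0)\subseteq N$, so $W$ commutes with $1\otimes\sigma_0$ and with $1\otimes U_0$. We obtain a $*$-representation $\rho$ of $C(\T,E)$ with $\rho(bz^k)=(1\otimes\sigma_0(b))W^k$, and $(\rho,1\otimes U_0)$ is covariant. By \eqref{eq-poly} and density, the compression of $\rho(f)$ to $\delta_0\otimes H_0$ is $\pi(f)|_{H_0}$ for all $f\in A$. The subspace $\delta_0\otimes H_0$ reduces $1\otimes U_0$, so the same relation holds for the integrated forms.
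\end{proof}

Let $j_\pm:B_\pm\rtimes^\mu G\to E\rtimes^\mu G$ be the $*$-homomorphisms induced by the inclusions. They are injective for $\mu=r$, but they need not be for $\mu=u$.

\begin{theorem}\label{thm-fibre}
Let $A=A(B_+,B_-;E)$ and $\mu\in\{u,r\}$. Then evaluation at $1$ and $-1$ induces a $*$-isomorphism from $\diag(A\rtimes^\mu G)$ onto the fibre product
$$\{(x_+,x_-)\in(B_+\rtimes^\mu G)\oplus(B_-\rtimes^\mu G): j_+(x_+)=j_-(x_-)\}.$$
Under this isomorphism, $\iota^\mu$ is the map induced by the two inclusions of $B_+\cap B_-$ into $B_+$ and $B_-$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-dilation} we may compute the diagonal of $A\rtimes^\mu G$ inside
$$C\rtimes^\mu G=C(\T,E\rtimes^\mu G)\oplus(B_+\rtimes^\mu G)\oplus(B_-\rtimes^\mu G).$$
Every $(X,x_+,x_-)\in A\rtimes^\mu G$ satisfies
$$X\in A(\D,E\rtimes^\mu G)\quad\text{and}\quad X(\pm1)=j_\pm(x_\pm),$$
since these are closed conditions which hold on $C_c(G,A)$. If the triple lies in the diagonal, then $X^*$ is analytic as well, so $X$ is constant. Hence $(x_+,x_-)$ belongs to the fibre product and determines the triple.

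Conversely, $p_+f$ lies in $C_c(G,A)$ for every $f\in C_c(G,B_+)$, and its image in $C\rtimes^\mu G$ is $(p_+j_+(f),f,0)$. By continuity, $(p_+j_+(x_+),x_+,0)\in A\rtimes^\mu G$ for all $x_+\in B_+\rtimes^\mu G$. Similarly, $(p_-j_-(x_-),0,x_-)\in A\rtimes^\mu G$ for all $x_-\in B_-\rtimes^\mu G$. If $j_+(x_+)=j_-(x_-)=y$, then the sum of these two elements is $(y,x_+,x_-)$, because $p_++p_-=1$. The same argument applies to $(x_+^*,x_-^*)$, so this sum lies in the diagonal.

The description of $\iota^\mu$ is immediate on $C_c(G,B_+\cap B_-)$.
\end{proof}

\section{Universal crossed products}\label{sec-universal}

Let $C_{ub}(G)$ be the $G$-algebra of bounded continuous functions on $G$ on which left translation is norm continuous. Recall that $G$ is amenable if and only if $C_{ub}(G)$ has an invariant state. We write $\eps:C^*(G)\to\C$ for the integrated form of the trivial representation. The following lemma is well known.

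\begin{lemma}\label{lem-kernel}
Suppose that $G$ is not amenable. Then the kernel of the canonical map $j:C^*(G)\to C_{ub}(G)\rtimes^uG$ contains an element $q$ with $\eps(q)=1$.
\end{lemma}

\begin{proof}
Otherwise $\eps$ defines a state on $j(C^*(G))$. Extend it to a state on $C_{ub}(G)\rtimes^uG$, and write this state as $\langle\pi\rtimes U(\cdot)v,v\rangle$ for a covariant representation $(\pi,U)$ and a unit vector $v$. Then $\int f(s)\langle U_sv,v\rangle\,ds=\int f(s)\,ds$ for all $f\in C_c(G)$. Hence $U_sv=v$ for all $s\in G$, and $\langle\pi(\cdot)v,v\rangle$ is an invariant state on $C_{ub}(G)$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop-examples}
Suppose that $G$ is not amenable.
\begin{enumerate}
\item For every unital $C^*$-algebra $B\neq0$ there is an action of $G$ on a Dirichlet algebra $A$ with $\diag(A)=\C$ such that $\iota^u$ is not surjective and $B$ is a quotient of $\diag(A\rtimes^uG)$. If $B$ is commutative, then $A$ can be chosen to be a uniform algebra.
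\item There is an action of $G$ on a Dirichlet uniform algebra $A$ with $\diag(A)=\C$ such that $\iota^u$ is not injective.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $q$ be as in Lemma \ref{lem-kernel}. In both parts we take $A=A(B_+,B_-;E)$ with $B_+\cap B_-=\C1$. By Lemma \ref{lem-dirichlet}, $A$ is then a Dirichlet algebra with $\diag(A)=\C$, and the domain of $\iota^u$ is $C^*(G)$. We identify $\diag(A\rtimes^uG)$ with the fibre product of Theorem \ref{thm-fibre}.

(1) Let $G$ act trivially on $B$, and put
$$E=B\otimes C_{ub}(G),\qquad B_+=B\otimes1,\qquad B_-=\C1.$$
Then $B_+\rtimes^uG=B\otimes_{\max}C^*(G)$. The map $C^*(G)\to E\rtimes^uG$ factors through $j$, so it annihilates $q$. Multiplying by $b\in B$, we get $j_+(b\otimes q)=0$. Hence $(b\otimes q,0)$ lies in $\diag(A\rtimes^uG)$. The $*$-homomorphism
$$(x_+,x_-)\mapsto(\id\otimes\eps)(x_+)$$
sends this element to $b$, so it maps the diagonal onto $B$. The range of $\iota^u$ consists of the pairs $(1\otimes x,x)$ with $x\in C^*(G)$, and so it does not contain $(1\otimes q,0)$.

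(2) Put
$$E=C_{ub}(G)\otimes C_{ub}(G),\qquad B_+=C_{ub}(G)\otimes1,\qquad B_-=1\otimes C_{ub}(G),$$
with the diagonal action on $E$. Then $\iota^u(q)=(j(q),j(q))=0$.
\end{proof}

\begin{theorem}\label{thm-universal}
For a locally compact group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is amenable.
\item $\iota^u:\diag(A)\rtimes^uG\to\diag(A\rtimes^uG)$ is an isomorphism for every action of $G$ on an operator algebra $A$.
\item $\iota^u$ is surjective for every action of $G$ on a Dirichlet uniform algebra.
\item $\iota^u$ is injective for every action of $G$ on a Dirichlet uniform algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
If $G$ is amenable, then it has the AP and its universal and reduced crossed products coincide. So (1) implies (2) by Corollary \ref{cor-AP}. Clearly (2) implies (3) and (4). Each of (3) and (4) implies (1) by Proposition \ref{prop-examples}.
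\end{proof}

\begin{remark}\label{rem-universal}
{\bf (a)} If $G$ is not amenable, then $\diag(A\rtimes^uG)$ is not determined by the action of $G$ on $\diag(A)$. Indeed, Proposition \ref{prop-examples} shows that it can have arbitrarily large cardinality while $\diag(A)=\C$. In particular, the expected formula cannot be repaired by using some other completion of $C_c(G,\diag(A))$.

{\bf (b)} If $G$ is second countable and not amenable, the counterexamples to (3) and (4) can be chosen separable. By compactness of the state space, some separable invariant unital $C^*$-subalgebra of $C_{ub}(G)$ has no invariant state. This subalgebra can replace $C_{ub}(G)$ in all arguments above.
\end{remark}

\section{Reduced crossed products}\label{sec-reduced}

Recall from \cite{KW} that $G$ is \emph{exact} if $I\rtimes^rG$ is the kernel of $B\rtimes^rG\to(B/I)\rtimes^rG$ for every invariant closed ideal $I$ of a $G$-algebra $B$.

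\begin{theorem}\label{thm-reduced}
For a locally compact group $G$ the following are equivalent:
\begin{enumerate}
\item $\diag(A\rtimes^rG)=\diag(A)\rtimes^rG$ for every action of $G$ on an operator algebra $A$.
\item The same equation holds for every action of $G$ on a Dirichlet algebra.
\item $(B_+\rtimes^rG)\cap(B_-\rtimes^rG)=(B_+\cap B_-)\rtimes^rG$ for all invariant $C^*$-subalgebras $B_+,B_-$ of a $G$-algebra.
\item $F(D)=D\rtimes^rG$ for every invariant $C^*$-subalgebra $D$ of a $G$-algebra $B$.
\end{enumerate}
These conditions hold if $G$ has the AP, and they imply that $G$ is exact.
\end{theorem}

\begin{proof}
Condition (4) implies (1) by Lemma \ref{lem-sandwich}, and (1) implies (2). Condition (4) also implies (3), since
$$(B_+\rtimes^rG)\cap(B_-\rtimes^rG)\subseteq F(B_+)\cap F(B_-)=F(B_+\cap B_-).$$
For $\mu=r$, the fibre product in Theorem \ref{thm-fibre} is the intersection of $B_+\rtimes^rG$ and $B_-\rtimes^rG$ in $E\rtimes^rG$. So (2) implies the special case of (3) in which $B_+$ and $B_-$ contain the unit of a unital $G$-algebra $E$. It remains to deduce (4) from this special case.

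Let $D\subseteq B$ be as in (4) and let $x\in F(D)$. Let $\tilde B$ be obtained from $B$ by adjoining a new unit, and put $\tilde D=D+\C1$. Let $E=\tilde B*_{\tilde D}\tilde B$ be the universal amalgamated free product, with its two canonical maps $\theta_\pm:\tilde B\to E$. By the universal property, $G$ acts on $E$ in such a way that $\theta_+$ and $\theta_-$ are equivariant. This action is continuous, since it is continuous on the generators. There is also an equivariant $*$-homomorphism $\psi:E\to\tilde B$ with $\psi\circ\theta_\pm=\id$.

Put $B_\pm=\theta_\pm(\tilde B)$. We claim that $B_+\cap B_-=\theta_+(\tilde D)$. Suppose that $\theta_+(b)=\theta_-(b')$. Applying $\psi$ gives $b=b'$. Let $\tilde B$ act in its universal representation, and let $w$ be a unitary in the commutant $\tilde D'$. The identity representation and its conjugate by $w$ agree on $\tilde D$, so together they define a representation of $E$. It follows that $wbw^*=b$. Thus $b\in\tilde D''\cap\tilde B$, and this intersection equals $\tilde D$ by the Hahn--Banach theorem. This proves the claim.

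All slices of $x$ lie in $D$, where $\theta_+$ and $\theta_-$ agree. By \eqref{eq-natural}, the elements $(\theta_+\rtimes^rG)(x)$ and $(\theta_-\rtimes^rG)(x)$ have the same slices, so they are equal. By our assumption, this common element lies in
$$(B_+\rtimes^rG)\cap(B_-\rtimes^rG)=\theta_+(\tilde D)\rtimes^rG.$$
Applying $\psi\rtimes^rG$ gives $x\in\tilde D\rtimes^rG$. Finally, let $R$ be the endomorphism of $\tilde B\rtimes^rG$ induced by $b+c1\mapsto c1$. Then $R(x)=0$, and $\id-R$ maps $C_c(G,\tilde D)$ into $C_c(G,D)$. Hence $x\in D\rtimes^rG$, which proves (4).

Groups with the AP satisfy (4) by Proposition \ref{prop-AP}. If $I$ is an invariant closed ideal of $B$, then \eqref{eq-natural} shows that $F(I)$ is the kernel of $B\rtimes^rG\to(B/I)\rtimes^rG$. So (4) implies that $G$ is exact.
\end{proof}

There are finitely generated groups which are not exact \cite{Gr,Os}. We therefore get

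\begin{corollary}\label{cor-nonexact}
There is an action of a finitely generated group $G$ on a Dirichlet algebra $A$ such that $\diag(A\rtimes^rG)$ is strictly larger than $\diag(A)\rtimes^rG$.
\end{corollary}

\section{Discrete groups}\label{sec-discrete}

In this section $G$ is discrete. We write $u_s$ for the canonical unitary multipliers of a reduced crossed product, and $x(s)$ for the Fourier coefficients of an element $x$. By \eqref{eq-slice},
$$F(V)=\{x: x(s)\in V\text{ for all }s\in G\}.$$

A $C^*$-algebra $C$ has Wassermann's \emph{property (S)} \cite{Wa} if, for all $C^*$-algebras $D\subseteq B$,
\begin{equation}\label{eq-S}
\{x\in B\otimes C:(\id\otimes\omega)(x)\in D\text{ for all }\omega\in C^*\}=D\otimes C.
\end{equation}
Nuclear $C^*$-algebras have this property, as one sees from the completely positive approximation property. For $C=C_r^*(G)$, the left-hand side of \eqref{eq-S} is the Fubini crossed product $F(D)$ for the trivial action on $B$. Indeed, suppose that all $x(s)$ lie in $D$ and that $\varphi\in B^*$ annihilates $D$. Then $(\varphi\otimes\id)(x)$ has vanishing Fourier coefficients, so it is zero. Hence $\varphi$ annihilates every $(\id\otimes\omega)(x)$, and these elements lie in $D$. The other inclusion is clear.

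Let $\mathcal R(G)=\ell^\infty(G)\rtimes^rG$ be the uniform Roe algebra of $G$. It is nuclear if and only if $G$ is exact \cite{Oz}. Right translation on $\ell^\infty(G)$ induces an action of $G$ on $\mathcal R(G)$ which fixes $C_r^*(G)$. We write $(D\otimes\mathcal R(G))^G$ for the fixed points of the resulting action on the second tensor factor.

\begin{theorem}\label{thm-discrete}
For a discrete group $G$ the following are equivalent:
\begin{enumerate}
\item $\diag(A\rtimes^rG)=\diag(A)\rtimes^rG$ for every action of $G$ on an operator algebra $A$.
\item $\diag(A\otimes C_r^*(G))=\diag(A)\otimes C_r^*(G)$ for every Dirichlet algebra $A$.
\item $C_r^*(G)$ has property {\rm (S)}.
\item $G$ is exact, and $(D\otimes\mathcal R(G))^G=D\otimes C_r^*(G)$ for every $C^*$-algebra $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (2) is a special case of (1). In the proof of Theorem \ref{thm-reduced}, if the action on $B$ is trivial, then so are the actions on $E$ and on $A(B_+,B_-;E)$. That proof therefore shows that (2) implies (3).

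Assume (3). Let $D$ be an invariant $C^*$-subalgebra of a $G$-algebra $B\subseteq\B(H)$, and let $x\in F(D)$. Consider the dual coaction
$$\widehat\alpha:B\rtimes^rG\to(B\rtimes^rG)\otimes C_r^*(G),\qquad bu_s\mapsto bu_s\otimes\lambda_s.$$
The Fourier coefficients of $\widehat\alpha(x)$ with respect to the second factor are $x(s)u_s\in D\rtimes^rG$. By (3) we get $\widehat\alpha(x)\in(D\rtimes^rG)\otimes C_r^*(G)$. Compression by the isometry
$$H\otimes\ell^2(G)\to H\otimes\ell^2(G)\otimes\ell^2(G),\qquad v\otimes\delta_t\mapsto v\otimes\delta_t\otimes\delta_t,$$
defines a contraction $\Psi$ which sends $bu_s\otimes\lambda_t$ to $bu_s$ if $s=t$, and to $0$ otherwise. It is a left inverse of $\widehat\alpha$, and it maps $(D\rtimes^rG)\otimes C_r^*(G)$ into $D\rtimes^rG$. Hence $x=\Psi(\widehat\alpha(x))\in D\rtimes^rG$, and (1) follows from Theorem \ref{thm-reduced}.

Assume (1). Then $G$ is exact by Theorem \ref{thm-reduced}. A fixed point in $D\otimes\mathcal R(G)=(D\otimes\ell^\infty(G))\rtimes^rG$ has Fourier coefficients which are invariant under right translation, and which therefore lie in $D\otimes1$. So it belongs to $F(D\otimes1)$, which equals $D\otimes C_r^*(G)$ by Theorem \ref{thm-reduced}. This proves (4).

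Finally, assume (4). Let $x\in B\otimes C_r^*(G)$ belong to the left-hand side of \eqref{eq-S}, and regard it as an element of $B\otimes\mathcal R(G)$. Since $\mathcal R(G)$ is nuclear, we have $x\in D\otimes\mathcal R(G)$. As $x$ is a fixed point, it lies in $D\otimes C_r^*(G)$. This proves (3).
\end{proof}

\begin{remark}\label{rem-discrete}
{\bf (a)} By Theorem \ref{thm-discrete}, the action in Corollary \ref{cor-nonexact} can be chosen to be trivial.

{\bf (b)} For $D=\C$, the equation in (4) is Roe's invariant translation approximation property. Zacharias \cite{Za} showed that an exact group satisfies this equation for all \emph{operator spaces} $D$ if and only if it has the AP. Thus the diagonal formula is the version of his condition with $C^*$-algebra coefficients. We do not know whether it holds for $\mathrm{SL}_3(\Z)$, which is exact but does not have the AP \cite{LS}.
\end{remark}

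\begin{thebibliography}{99}

\bibitem{AEN} M. Amini, S. Echterhoff and H. Nikpey, \emph{$C^*$-operator systems and crossed products}, arXiv preprint, 2019.

\bibitem{BL} D. P. Blecher and C. Le Merdy, \emph{Operator algebras and their modules: an operator space approach}, Oxford University Press, 2004.

\bibitem{CN} J. Crann and M. Neufang, \emph{A non-commutative Fej\'er theorem for crossed products, the approximation property, and applications}, Int. Math. Res. Not. IMRN (2022), 3571--3601.

\bibitem{Gr} M. Gromov, \emph{Random walk in random groups}, Geom. Funct. Anal. \textbf{13} (2003), 73--146.

\bibitem{HK} U. Haagerup and J. Kraus, \emph{Approximation properties for group $C^*$-algebras and group von Neumann algebras}, Trans. Amer. Math. Soc. \textbf{344} (1994), 667--699.

\bibitem{Jo} P. Jolissaint, \emph{A characterization of completely bounded multipliers of Fourier algebras}, Colloq. Math. \textbf{63} (1992), 311--313.

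\bibitem{KR} E. G. Katsoulis and C. Ramsey, \emph{Crossed products of operator algebras}, Mem. Amer. Math. Soc. \textbf{258} (2019), no. 1240; arXiv:1512.08162.

\bibitem{KR2} E. G. Katsoulis and C. Ramsey, \emph{Crossed products of operator algebras: applications of Takai duality}, J. Funct. Anal. \textbf{275} (2018), 1173--1207; arXiv:1705.08729.

\bibitem{KW} E. Kirchberg and S. Wassermann, \emph{Exact groups and continuous bundles of $C^*$-algebras}, Math. Ann. \textbf{315} (1999), 169--203.

\bibitem{Kye} S.-H. Kye, \emph{Counterexamples in intersections for $C^*$-tensor products}, Proc. Edinburgh Math. Soc. \textbf{27} (1984), 301--302.

\bibitem{LS} V. Lafforgue and M. de la Salle, \emph{Noncommutative $L^p$-spaces without the completely bounded approximation property}, Duke Math. J. \textbf{160} (2011), 71--116.

\bibitem{Os} D. Osajda, \emph{Small cancellation labellings of some infinite graphs and applications}, Acta Math. \textbf{225} (2020), 159--191.

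\bibitem{Oz} N. Ozawa, \emph{Amenable actions and exactness for discrete groups}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000), 691--695.

\bibitem{Su1} Y. Suzuki, \emph{Group $C^*$-algebras as decreasing intersection of nuclear $C^*$-algebras}, Amer. J. Math. \textbf{139} (2017), 681--705.

\bibitem{Su2} Y. Suzuki, \emph{The approximation property and exactness of locally compact groups}, J. Math. Soc. Japan \textbf{73} (2021), 263--275.

\bibitem{UZ} O. Uuye and J. Zacharias, \emph{The Fubini product and its applications}, arXiv preprint, 2016.

\bibitem{Wa} S. Wassermann, \emph{The slice map problem for $C^*$-algebras}, Proc. London Math. Soc. (3) \textbf{32} (1976), 537--559.

\bibitem{Za} J. Zacharias, \emph{On the invariant translation approximation property for discrete groups}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1909--1916.

\end{thebibliography}

\end{document}
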